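\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\qed}{\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sq}[1]{|\!|\!| #1|\!|\!|}

\begin{document}

\title{$L^p$ estimates for degenerate elliptic operators\\ with Lipschitz weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L=\sum_{j=1}^n\lambda_j(x)^2\Delta_{x_j}$, where the $\lambda_j\ge0$ are Lipschitz functions of all the variables. We prove that $L$ and its partial sums satisfy the second order $L^p$ estimates for every $1<p<\infty$, mixed derivatives included, if and only if the $\lambda_j$ satisfy reverse H\"older inequalities in each group of variables. No homogeneity, translation invariance or finite type condition is assumed. We also describe the domain of $L$ and obtain scale invariant estimates for the operators of Franchi and Lanconelli.
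\end{abstract}

\section{Introduction}

In this paper we study second order $L^p$ estimates for
$$L=\sum_{j=1}^n\lambda_j(x)^2\Delta_j,\qquad x=(x_1,\dots,x_n)\in\R^{N_1}\times\dots\times\R^{N_n}=\R^N,$$
where $\nabla_j,\Delta_j$ act in $x_j$ and each $\lambda_j\ge0$ is a Lipschitz function of the whole of $x$. We prove that
\begin{equation}\label{intro}
\sum_{i,j}\|\lambda_i\lambda_j\nabla_i\nabla_ju\|_p\le C\big(\|Lu\|_p+\|u\|_p\big),\qquad 1<p<\infty,
\end{equation}
whenever each $\lambda_j$, as a function of $x_i$, satisfies reverse H\"older inequalities of every finite order on cubes of size at most comparable to $\lambda_i(x)$. For $n=2$ this condition is also necessary. For general $n$ it is necessary and sufficient for (\ref{intro}) to hold for all the partial sums of $L$. In particular, the estimates for the sums of two terms imply those for the full operator. All the weights may vanish at the same point, and $L$ need not be hypoelliptic.

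\smallskip

For smooth vector fields satisfying H\"ormander's condition, estimates of this kind go back to Folland \cite{Fol} and Rothschild and Stein \cite{RS}. The nonsmooth theory in \cite{BBMP} still requires enough derivatives to form the brackets. For rough diagonal vector fields, Franchi and Lanconelli \cite{FL}, Franchi \cite{Fr}, and Sawyer and Wheeden \cite{SW} proved Sobolev--Poincar\'e inequalities and H\"older continuity of weak solutions. The weights in \cite{SW} are Lipschitz, are reverse H\"older of infinite order in each variable, and satisfy a flag condition. We know of no second order $L^p$ theory for these classes. The closest result is due to Metafune, Negro and Spina \cite{MNS}, who treat the Baouendi--Grushin operator $\Delta_x+|x|^\alpha\Delta_y$ and, for $p=2$, reverse H\"older weights $\phi(x)$. They suggest that reverse H\"older conditions should suffice also for $p\ne2$. For uniformly elliptic equations, coefficients which are measurable in a triangular way were treated by Dong \cite{Dong}. Our estimates cover the operators of \cite{FL}, among them $\Delta_x+|x|^\alpha\Delta_y$ for all $\alpha>0$ and in all dimensions, and the weights of \cite{SW} without the flag condition.

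\smallskip

The argument of \cite{MNS} relies on the fact that $y$-derivatives commute with the operator. Here no derivative does. However, by Calder\'on's commutator estimates, $L$ commutes with the Littlewood--Paley decomposition up to lower order terms. On each piece we replace the derivatives in the variable of highest frequency by constants. This gives a Schr\"odinger type operator in fewer variables. We estimate its potential term by positivity, and the other terms by induction on $n$. The use of Kato's inequality and mean value inequalities for reverse H\"older potentials comes from \cite{Shen,AB,MNS}, and the removal of one variable at a time is in the spirit of \cite{FP}. Our characterization concerns all $p$ simultaneously, and we do not determine the weights which are allowed for a single $p$.

\smallskip

Section 2 introduces the condition on the weights and a Kato inequality. In Section 3 we construct the boxes associated to $L$ and prove a Sobolev inequality on them. The main result, Theorem \ref{main}, is proved in Section 4, with separate subsections for mixed derivatives and for necessity. Section 5 contains the description of the domain and examples.

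\smallskip

{\bf Notation} The derivatives in the scalar coordinates are $\partial_h$, $1\le h\le N$. Lipschitz constants refer to the maximum norm $|\cdot|_\infty$. The radius of a cube is half its side. A {\em box} is a product $R=I_1\times\dots\times I_n$ of open cubes $I_j\subset\R^{N_j}$, and $tR$ is its dilate about the centre. We write $\av f_S$ for the mean of $f$ on $S$, and $\av f_{s,S}=\av{|f|^s}_S^{1/s}$ for $s\neq0$. Let $M$ be the composition of the $n$ uncentred Hardy--Littlewood maximal operators in $x_1,\dots,x_n$, and let $M_sf=(M|f|^s)^{1/s}$. For a family $(f_m)$ we set $\sq{f_m}_p=\|(\sum_m|f_m|^2)^{1/2}\|_p$. By \cite{FS},
\begin{equation}\label{FS}
\sq{M_sf_m}_p\le C\sq{f_m}_p,\qquad 1\le s<\min(2,p).
\end{equation}
$\mathcal S$ is the Schwartz space. Throughout, $1<p<\infty$.

\section{The weights and the operator}

Let $\lambda_1,\dots,\lambda_n:\R^N\to[0,\infty)$ have Lipschitz constant at most $K$. Let $\Lambda$ be the diagonal matrix with blocks $\lambda_j{\rm Id}_{N_j}$, and call its diagonal entries $\sigma_1,\dots,\sigma_N$. Given a constant real symmetric matrix $A$ with eigenvalues in $[\nu,\nu^{-1}]$, $\nu>0$, we set
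$$\nabla_\lambda u=\Lambda\nabla u,\qquad D^2_\lambda u=\Lambda (D^2u)\Lambda,\qquad L_Au={\rm tr}(AD^2_\lambda u).$$
The operator $L$ corresponds to $A={\rm Id}$.

\begin{defi}
The $i$-cube of centre $x$ and radius $\ell$ is the set $I=\{y:|y_i-x_i|_\infty<\ell,\ y_j=x_j \mbox{ for } j\ne i\}$, with its $N_i$-dimensional measure. We say that $\lambda=(\lambda_j)$ satisfies {\rm (B)} if there are $r_0>0$ and constants $C_q$, $1<q<\infty$, such that
\begin{equation}\label{B}
\av{\lambda_j}_{q,I}\le C_q\av{\lambda_j}_I
\end{equation}
for all $q$, all $i\ne j$ and all $i$-cubes $I$ with $0<\ell\le r_0\lambda_i(x)$.
\end{defi}

Up to Section 4.2 we assume (B). Constants are {\em structural} if they depend only on $N,p,\nu,K,r_0,(C_q)$. All constants denoted by $C$ or $c$ are structural, and further dependences are shown by subscripts.

We call $\lambda$ {\em normalized} if $K\le1/4$, $r_0=1$, and the $\lambda_j$ are bounded and bounded away from zero. These last two bounds never enter the constants.

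\begin{lem}\label{reg}
After multiplying $\lambda$ by a small structural constant, the systems $\lambda_j^\eps=\min(\lambda_j,1/\eps)+\eps$ are normalized, with constants $C_q$ independent of $\eps>0$.
\end{lem}
{\sc Proof.} The multiplication gives $K\le1/4$ and $r_0=2$. If $\omega$ satisfies (\ref{B}) on $I$, then by the Cauchy--Schwarz inequality $\omega\ge\av\omega_I/2$ on a fraction at least $1/(4C_2^2)$ of $I$. Hence
\begin{equation}\label{trunc}
\av{\min(\omega,t)}_{q,I}\le C_q\min(\av\omega_I,t)\le8C_qC_2^2\av{\min(\omega,t)}_I,\qquad t>0.
\end{equation}
Adding a positive constant also preserves (\ref{B}).

Now let $I$ be an $i$-cube with $\ell\le\lambda^\eps_i(x)$. If $\lambda_i(x)\ge\eps$, then $\ell\le2\lambda_i(x)$ and the preceding remarks apply. Otherwise $\ell\le2\eps$, so $\lambda_j^\eps\ge\eps$ oscillates by at most $\eps$ on $I$. \qed

From here to Section 4.2, $\lambda$ is normalized unless we say otherwise. An $i$-cube is {\em admissible} if $\ell\le\lambda_i(x)$. On such a cube $\lambda_i\simeq\lambda_i(x)$, and all its subcubes are admissible. An {\em admissible weight} is a bounded continuous function $\omega>0$ which satisfies (\ref{B}), with structural constants, on all admissible cubes. The $\lambda_j$ are admissible. If $\omega$ is admissible, so are $\omega^2$ and $1+t\omega$, uniformly in $t\ge0$.

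Reverse H\"older weights are Muckenhoupt weights \cite{CF}, and the proof on a cube uses only its subcubes. Hence there is a structural $\delta>0$ such that admissible weights are regular on admissible cubes, in the following sense.

\begin{defi}
A weight $\omega$ is regular on $S$ if $\av\omega_{s,S}\simeq\av\omega_S$ for every $s\ge-\delta$, $s\neq0$, with constants depending on $s$.
\end{defi}

Equivalently, $F=\log\omega$ satisfies, for some number $F_0$,
\begin{equation}\label{exp}
\av{e^{s(F-F_0)}}_S\le C_s,\qquad s\ge-\delta .
\end{equation}
This implies $\av{|F-F_0|}_S\le C$. So $F_0$ can be taken to be the mean of $F$ on any subset which fills a structural fraction of $S$. If $\omega$ is regular on $S$ and $\beta=\delta/(1+\delta)$, H\"older's inequality gives
\begin{equation}\label{hol}
c\av\omega_S\av f_{\beta,S}\le\av{\omega f}_{1,S}\le C_s\av\omega_S\av f_{s,S},\qquad s>1.
\end{equation}

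Next we put $L_A$ in divergence form. The function $f_{hk}=\sigma_h\sigma_k/(\sigma_h+\sigma_k)$ has Lipschitz constant at most $K$, and
\begin{equation}\label{split}
\sigma_h\sigma_k=f_{hk}\sigma_k+f_{hk}\sigma_h,\qquad f_{hk}\le\min(\sigma_h,\sigma_k),\qquad|\nabla(f_{hk}\sigma_k)|\le C\sigma_k.
\end{equation}
Let $a_{hk}=2A_{hk}f_{hk}\sigma_k$ and $\cL u=\sum\partial_h(a_{hk}\partial_ku)$. The symmetric part of $a$ is $\Lambda A\Lambda$, so
\begin{equation}\label{div}
a\xi\cdot\xi\ge\nu|\Lambda\xi|^2,\qquad|a\xi\cdot\xi'|\le C|\Lambda\xi||\Lambda\xi'|,\qquad|\cL u-L_Au|\le C|\nabla_\lambda u|.
\end{equation}

For fixed $x_n$, the system $(\lambda_1,\dots,\lambda_{n-1})$ is normalized on $\R^{N-N_n}$ with the same constants, and $\lambda_n$ is an admissible weight for it. We mark with a prime the objects associated to this system and to the corresponding block of $A$. For $\zeta\in\R^{N_n}$, let $D^2_{\lambda,\zeta}$ and $L_\zeta$ be obtained from $D^2_\lambda$ and $L_A$ by replacing $\nabla_n$ with ${\rm i}\zeta$. Then
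\begin{equation}\label{size}
|D^2_{\lambda,\zeta}v|\simeq|D'^2_\lambda v|+|\zeta|\lambda_n|\nabla'_\lambda v|+|\zeta|^2\lambda_n^2|v|.
\end{equation}
The operator $L_\zeta$ satisfies the following Kato inequality.

\begin{prop}\label{kato}
For fixed $x_n$ and complex valued $v\in\mathcal S(\R^{N-N_n})$ we have, in the weak sense,
$$-\cL'|v|+\nu|\zeta|^2\lambda_n^2|v|\le|L_\zeta v|+C|\nabla'_\lambda v|.$$
\end{prop}
{\sc Proof.} Let $\mathfrak q$ be the quadratic form of $\Lambda A\Lambda$ on $\R^{N-N_n}\times\R^{N_n}$. Put $w=(|v|^2+\eps^2)^{1/2}$ and $\theta={\rm Im}(\bar v\nabla'v)/w$, so that $\bar v\nabla'v/w=\nabla'w+{\rm i}\theta$. Applying $L_A'$ to $w^2$ and using $|v|\le w$, we get
\begin{align*}
wL'_Aw&\ge{\rm Re}(\bar vL_A'v)+\mathfrak q(\theta,0)={\rm Re}(\bar vL_\zeta v)+\mathfrak q(\theta,w\zeta)-\eps^2\mathfrak q(0,\zeta)\\
&\ge-w|L_\zeta v|+\nu|\zeta|^2\lambda_n^2w^2-\eps w\,\mathfrak q(0,\zeta).
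\end{align*}
Divide by $w$, use (\ref{div}) together with $|\nabla'_\lambda w|\le|\nabla'_\lambda v|$, and let $\eps\to0$. \qed

\section{The boxes associated to $L$}

On a box adapted to $L$, a weight $\lambda_k$ is almost independent of the variables whose sides are shorter than that of $x_k$. The order of the sides changes from one box to another, but on each box it gives a triangular structure.

\begin{lem}\label{box}
Let $R=\prod I_j$ be a box with radii $\ell_j\le r\av{\lambda_j}_R$, where $r\le1/4$. Then admissible weights are regular on $R$, and
$$\|u-\av u_R\|_{L^2(R)}\le Cr\|\nabla_\lambda u\|_{L^2(R)},\qquad u\in H^1(R).$$
\end{lem}
{\sc Proof.} Relabel so that $\ell_1\ge\dots\ge\ell_n$. Let $R_k=I_1\times\dots\times I_k$, and let $\Pi_k$ be the mean over $R_k$ in the first $k$ variables. Norms are those of $L^2(R)$. We prove by induction on $k$ that admissible weights are regular on $R_k\times\{z\}$ for all $z\in\prod_{j>k}I_j$, and that $\|u-\Pi_ku\|\le Cr\|\nabla_\lambda u\|$. For $k=0$ the set $R_0$ is a point and there is nothing to prove.

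Assume the claims for $k-1$. Let $\bar\lambda=\av{\lambda_k}_R$, and choose $z_0\in\prod_{j\ge k}I_j$ with $\av{\lambda_k(\cdot,z_0)}_{R_{k-1}}\ge\bar\lambda$. By regularity, the set $E=\{y\in R_{k-1}:\lambda_k(y,z_0)\ge\bar\lambda/2\}$ satisfies $|E|\ge c|R_{k-1}|$. The set $\prod_{j\ge k}I_j$ has diameter $2\ell_k\le\bar\lambda/2$, so the Lipschitz condition gives
\begin{equation}\label{good}
\lambda_k\ge\bar\lambda/4\ge\ell_k\quad\mbox{on }E\times\prod_{j\ge k}I_j .
\end{equation}
In particular the cubes $\{y\}\times I_k\times\{z\}$, $y\in E$, are admissible.

Fix $z$ and an admissible weight $\omega$. Put $F(y,t)=\log\omega(y,t,z)$, $F_E(t)=\av{F(\cdot,t)}_E$ and $F_0=\av{F_E}_{I_k}$. Let $s\ge-\delta$. By the induction hypothesis, the mean of $e^{s(F(\cdot,t)-F_E(t))}$ over $R_{k-1}$ is at most $C_s$ for every $t$. By Jensen's inequality and regularity on admissible cubes,
$$\av{e^{s(F_E-F_0)}}_{I_k}\le\frac1{|E|}\int_E\big\langle e^{s(F(y,\cdot)-\av{F(y,\cdot)}_{I_k})}\big\rangle_{I_k}\,dy\le C_s.$$
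Integrating first in $y$ and then in $t$, we obtain (\ref{exp}) on $R_k\times\{z\}$.

Finally, let $w$ be the mean of $u$ over $y\in E$. Since $w-\Pi_{k-1}u$ is the mean of $u-\Pi_{k-1}u$ over $E$, we have $\|u-w\|\le C\|u-\Pi_{k-1}u\|$. Poincar\'e's inequality on $I_k$ and (\ref{good}) give
$$\|w-\Pi_kw\|\le C\ell_k\|\nabla_kw\|\le Cr\|\lambda_k\nabla_ku\|.$$
As $\Pi_k$ is an orthogonal projection, $\|u-\Pi_ku\|\le\|u-\Pi_kw\|$, and the induction is complete. \qed

\begin{defi}
For $0<r\le1/4$, $Q(x,r)$ is the box of centre $x$ whose radii satisfy $\ell_j=r\av{\lambda_j}_{Q(x,r)}$ for all $j$.
\end{defi}

This box exists and is unique, because the right hand sides define a contraction of $[0,\infty)^n$ with positive values. If $Q=Q(x,r)$, $t\ge1$ and $t^{N+1}r\le1/4$, then Lemma \ref{box} applies to $tQ$, since $\av{\lambda_j}_{tQ}\ge t^{-N}\av{\lambda_j}_Q$. Consequently
\begin{equation}\label{dil}
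\av{\lambda_j}_{q,tQ}\le C_q\av{\lambda_j}_{-\delta,tQ}\le C_qt^{N/\delta}\av{\lambda_j}_Q,\qquad1\le q<\infty.
\end{equation}

\begin{prop}\label{comp}
There are structural $r_1>0$ and $D\ge1$ with the following property. If $r'\le r\le r_1$ and the boxes $Q=Q(x,r)$, $Q'=Q(x',r')$ intersect, then their radii satisfy
$$c\,(r'/r)^D\ell_j\le\ell_j'\le C(r'/r)^{1/2}\ell_j.$$
\end{prop}
{\sc Proof.} Write $Q=\prod I_j$ and $Q'=\prod I_j'$, and fix $y\in Q\cap Q'$. We use (\ref{dil}) for finitely many structural values of $t$, and choose $r_1$ accordingly.

Suppose first that $r'\ge r/2$. Relabel so that $m_j=\max(\ell_j,\ell'_j)$ is nonincreasing. Assume that $\ell_j,\ell_j'$ differ by a factor at most $b\ge1$ for $j<k$. The box $S=\prod_{j<k}I_j'\times\prod_{j\ge k}I_j$ lies in $(1+2b)Q$, and $|S|\ge b^{-N}|Q|$. By the Lipschitz condition and (\ref{dil}),
$$\av{\lambda_k}_{Q'}\le\av{\lambda_k}_S+m_k\le C_b\av{\lambda_k}_Q+m_k.$$
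Thus $\ell_k'\le C_b\ell_k+m_k/4$, and the same holds with the two boxes exchanged. By induction $\ell_k\simeq\ell_k'$ for all $k$. For general $r'$, the lower bound follows by applying this along the chain $Q,\ Q(y,r),\ Q(y,r/2),\dots,Q(y,r'),\ Q'$.

For the upper bound, relabel so that $\ell_j'$ is nonincreasing, and assume $\ell_j'\le b\ell_j$ for $j<k$. Let $I_j''$ be the cube of centre $y_j$ and radius $\min(\ell_j,\ell_j')$, and let $S=\prod_{j<k}I_j'\times\prod_{j\ge k}I_j''$. Then $S\subset tQ$ with $t=1+2b$, and $|S|\ge c(r'/r)^{ND}|Q|$. Moreover $\av{\lambda_k}_{Q'}\le\av{\lambda_k}_S+\ell_k'$ and $\ell_k'\le\av{\lambda_k}_{Q'}/4$. With $q=2ND$, H\"older's inequality and (\ref{dil}) give
$$\av{\lambda_k}_{Q'}\le2\av{\lambda_k}_S\le2\Big(\frac{|tQ|}{|S|}\Big)^{1/q}\av{\lambda_k}_{q,tQ}\le C_b(r/r')^{1/2}\av{\lambda_k}_Q.$$
Hence $\ell_k'\le C_b(r'/r)^{1/2}\ell_k$, and we conclude by induction. \qed

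\begin{prop}\label{sob}
There is a structural $\kappa>1$ such that, for $Q=Q(x,r)$ with $r\le r_1$,
$$\av u_{2\kappa,Q}\le C\big(r\av{\nabla_\lambda u}_{2,Q}+\av u_{2,Q}\big),\qquad u\in H^1_0(Q).$$
\end{prop}
{\sc Proof.} Let $\mathcal E(u)=r^2\av{\nabla_\lambda u}^2_{2,Q}+\av u^2_{2,Q}$ and $\gamma=2/(ND)$. We claim that
$$\av u^2_{2,Q}\le Cs^\gamma\mathcal E(u)\quad\mbox{if}\quad|\{u\ne0\}|\le s|Q|.$$
Only small $s$ need be considered. Choose $r'=Cs^{\gamma/2}r\le r$ so that $|Q(y,r')|\ge2s|Q|$ for all $y\in Q$. Then $u$, extended by zero, vanishes on half of each of these boxes. Lemma \ref{box} gives $\int|u|^2\le Cr'^2\int|\nabla_\lambda u|^2$ on each of them. Take a maximal disjoint family among the boxes $cQ(y,r')$, $y\in Q$, with $c$ small. By Proposition \ref{comp} the corresponding boxes $Q(y,r')$ cover $Q$ with bounded overlap, and the claim follows by summation.

Now let $\mathcal E(u)=1$ and $s(t)=|\{|u|>t\}|/|Q|\le t^{-2}$. The claim for $(|u|-t)_+$ gives $t^2s(2t)\le Ct^{-2\gamma}$. So we may take $\kappa=1+\gamma/2$. \qed

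\section{$L^p$ estimates}

Our main result is the following. In its statement $\lambda$ is not assumed to be normalized, and $u$ ranges over $C_c^\infty(\R^N)$.

\begin{teo}\label{main}
Let $\lambda_1,\dots,\lambda_n\ge0$ be Lipschitz functions on $\R^N$. The following are equivalent.
\begin{itemize}
\item[(a)] $\lambda$ satisfies {\rm (B)}.
\item[(b)] For every $1<p<\infty$ and $J\subset\{1,\dots,n\}$ there is $C$ such that
$$\sum_{i,j\in J}\|\lambda_i\lambda_j\nabla_i\nabla_ju\|_p\le C\Big(\Big\|\sum_{j\in J}\lambda_j^2\Delta_ju\Big\|_p+\|u\|_p\Big).$$
\item[(c)] For all $i\ne j$ and for arbitrarily large $p$ there is $C$ such that
\begin{equation}\label{pair}
\|\lambda_j^2\Delta_ju\|_p\le C\big(\|\lambda_i^2\Delta_iu+\lambda_j^2\Delta_ju\|_p+\|u\|_p\big).
\end{equation}
\end{itemize}
If they hold, then for every $A$ as in Section 2 and every $1<p<\infty$
\begin{equation}\label{CZ}
\|D^2_\lambda u\|_p+\|\nabla_\lambda u\|_p\le C\big(\|L_Au\|_p+\|u\|_p\big),
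\end{equation}
with a structural constant $C$.
\end{teo}

Condition (B) is preserved if some of the $\lambda_j$ are replaced by $0$, and (b) clearly implies (c). So we have to prove that (B) implies (\ref{CZ}), and that (c) implies (B).

We use Mikhlin's theorem and the commutator estimates of Calder\'on \cite{Cal} and Coifman and Meyer \cite{CM}, in the following form.

\begin{teo}\label{CCM}
Let $T$ be a Fourier multiplier whose symbol $\psi\in\mathcal S$ satisfies $|\partial^\alpha\psi(\xi)|\le c_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$. If $f,g$ have Lipschitz constant at most $K$, then $T$, $[f,T\partial_h]$ and $[f,[g,T\partial_h\partial_k]]$ are bounded in $L^p$, with bounds depending only on $N,p,K,(c_\alpha)$.
\end{teo}

Homogeneity of $\psi$ is not needed, as one sees from the $T1$ theorem \cite{DJ}. Indeed the kernels are standard, and an integration by parts reduces the testing conditions for each commutator to the bounds for the preceding one.

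\begin{lem}\label{comm}
For $T$ as above and $u\in\mathcal S$,
$$\|[\nabla_\lambda,T]u\|_p\le C\|u\|_p,\qquad\|[D^2_\lambda,T]u\|_p\le C\big(\|\nabla_\lambda u\|_p+\|u\|_p\big).$$
Here $C$ depends also on $(c_\alpha)$, and $\lambda$ may be any nonnegative Lipschitz system.
\end{lem}
{\sc Proof.} The first bound follows from $[g\partial_k,T]=[g,T\partial_k]+T(\partial_kg)$. For the second we use (\ref{split}), with $f_{hk}=0$ where $\sigma_h=\sigma_k=0$. It suffices to treat $fg\,\partial_h\partial_k$, where $g=\sigma_k$ and $f$ is Lipschitz with $0\le f\le g$. Setting $S=T\partial_h$, we have
\begin{align*}
[fg\,\partial_h\partial_k,T]u&=T\big(\partial_h(fg)\partial_ku\big)+[f,S](g\partial_ku)+[g,S](f\partial_ku)+[f,[g,S]]\partial_ku,\\
[f,[g,S]]\partial_ku&=[f,[g,S\partial_k]]u+[f,S](u\partial_kg)+[g,S](u\partial_kf).
\end{align*}
Since $|\partial_h(fg)|+f\le Cg$, Theorem \ref{CCM} bounds every term. \qed

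We now turn to the potential term in Proposition \ref{kato}. The first step is a mean value inequality.

\begin{lem}\label{mean}
Let $Q=Q(x,r)$, $r\le r_1$, have radii $\ell_j$. Let $P$ be a box with radii at least $c\ell_j$ and with $2P\subset Q$. Suppose that $u\in H^1(2P)$ is bounded, continuous and nonnegative, and that $\cL u\ge0$ or $\cL^*u\ge0$ in $2P$. Then, for every admissible weight $\omega$,
$$\sup_Pu\le C\Big(\int_Q\omega\Big)^{-1}\int_{2P}\omega u.$$
\end{lem}
{\sc Proof.} Let $1\le b<b'\le2$, and let $\chi$ be a standard cut-off function between $bP$ and $b'P$. Then
\begin{equation}\label{cut}
r|\nabla_\lambda\chi|\le\frac C{b'-b}\sum_j\frac{\lambda_j}{\av{\lambda_j}_Q},
\end{equation}
and by Lemma \ref{box} the last sum has bounded $L^q$ mean on $Q$ for each $q<\infty$.

For $t\ge1$ the function $u^t$ is a subsolution, so (\ref{div}) gives $\|\nabla_\lambda(\chi u^t)\|_2\le C\|u^t\nabla_\lambda\chi\|_2$. Fix $1<\kappa_0<\kappa$. By Proposition \ref{sob} and H\"older's inequality,
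$$\av{u^t}_{2\kappa,bP}\le C(b'-b)^{-1}\av{u^t}_{2\kappa_0,b'P}.$$
Moser's iteration gives $\sup_{bP}u\le C(b'-b)^{-C}\av u_{2\kappa_0,b'P}$. The usual absorption argument lowers the exponent (see the proof of \cite[Theorem 4.1]{HL}), and we get $\sup_Pu\le C\av u_{\beta,2P}$. Now apply (\ref{hol}) on $Q$ to $u1_{2P}$. \qed

\begin{prop}\label{pot}
Let $\omega$ be an admissible weight and $V_m=t_m\omega$ with $t_m>0$. Let $0\le w_m\in H^1\cap L^p$ and $0\le f_m\in L^2\cap L^p$ be finite families such that $-\cL w_m+V_mw_m\le f_m$ weakly. Then
$$\sq{V_mw_m}_p\le C\big(\sq{f_m}_p+\sq{w_m}_p\big).$$
\end{prop}
{\sc Proof.} Let $V=t\omega$, $\mu\ge1$ and $H=\mu-\cL+V$. This operator is uniformly elliptic with bounded coefficients. Hence $H^{-1}$ and $(H^*)^{-1}$ are positive, and they map bounded functions with compact support to continuous, exponentially decaying functions in $H^1$. For $0\le g\in C_c$ put $\varphi=(H^*)^{-1}(Vg)$. We claim that
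\begin{equation}\label{point}
\varphi\le C_sM_sg+C\mu^{-1/2}M\varphi,\qquad s>1,
\end{equation}
with constants independent of $t$ and $\mu$.

Fix $z$ and let $Q_k=Q(z,\theta^kr_1)$, $k\ge0$. By Proposition \ref{comp} we can choose a structural $\theta<1$ such that $4Q_{k+1}\subset Q_k\subset CQ_{k+1}$. Write $\varphi=\varphi_1+\varphi_2$, where $\varphi_1=(H^*)^{-1}(Vg1_{Q_1})$.

For $l\ge1$ let $G=H^{-1}(1_{Q_{l+2}}/|Q_{l+2}|)$. Integrating the equation gives $\int VG\le1$, and by duality $\av{\varphi_1}_{Q_{l+2}}=\int_{Q_1}GVg$. Let $1\le k\le l$ and $y\in Q_k\setminus Q_{k+1}$, and let $P$ be the translate of $\frac14Q_{k+1}$ centred at $y$. Then $2P\subset Q_{k-1}\setminus Q_{k+2}$, and $\cL G\ge0$ in $2P$. Lemma \ref{mean}, with $Q=Q_{k-1}$, and (\ref{hol}) give
$$\int_{Q_k\setminus Q_{k+1}}GVg\le C\,\frac{\av{\omega g}_{Q_{k-1}}}{\av\omega_{Q_{k-1}}}\int_{Q_{k-1}\setminus Q_{k+2}}GV\le C_sM_sg(z)\int_{Q_{k-1}\setminus Q_{k+2}}GV.$$
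Summing over $k$, we get $\av{\varphi_1}_{Q_{l+2}}\le C_sM_sg(z)+\sup_{Q_{l+1}}g$. Letting $l\to\infty$ gives $\varphi_1(z)\le C_sM_sg(z)$.

Next, $0\le\varphi_2\le\varphi$ and $\cL^*\varphi_2\ge\mu\varphi_2$ in $Q_1$. Testing with $\chi^2\varphi_2$, where $\chi$ is a cut-off function between $\frac14Q_1$ and $\frac12Q_1$, we obtain $\mu\int\chi^2\varphi_2^2\le C\int|\nabla_\lambda\chi|^2\varphi_2^2$. As in (\ref{cut}), $\av{\nabla_\lambda\chi}_{2,Q_1}\le C$. Using Lemma \ref{mean} twice, with the weight $1$,
$$\varphi_2(z)\le C\av{\varphi_2}_{2,\frac14Q_1}\le C\mu^{-1/2}\sup_{\frac12Q_1}\varphi_2\le C\mu^{-1/2}\av\varphi_{Q_1}.$$
This proves (\ref{point}).

Now let $0\le g_m\in C_c$, and let $\varphi_m$ correspond to $V_m$ and $g_m$. Choose $1<s<\min(2,p')$ and a large structural $\mu$. Since $\sq{\varphi_m}_{p'}$ is finite, (\ref{FS}) and (\ref{point}) give $\sq{\varphi_m}_{p'}\le C\sq{g_m}_{p'}$. Testing the hypothesis with $\varphi_m$ yields
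$$\sum_m\int V_mw_mg_m\le\sum_m\int(f_m+\mu w_m)\varphi_m,$$
and the result follows by duality. \qed

\subsection{Mixed derivatives}

The middle term in (\ref{size}) is controlled by an interpolation inequality which does not involve the equation.

\begin{lem}\label{mixed}
Let $\omega$ be an admissible weight and $W_m=1+t_m\omega$ with $t_m\ge0$. For every finite family $v_m\in\mathcal S$ and $0<\eta<1$,
$$\sq{W_m\nabla_\lambda v_m}_p\le C\eta\sq{D^2_\lambda v_m}_p+C\eta^{-1}\sq{W_m^2v_m}_p .$$
In particular,
\begin{equation}\label{interp}
\|\nabla_\lambda v\|_p\le C\eta\|D^2_\lambda v\|_p+C\eta^{-1}\|v\|_p.
\end{equation}
\end{lem}
{\sc Proof.} We drop the index $m$, fix $i$, and fix all the variables except $x_i$. Let $F=\eta\lambda_i^2|\nabla_i^2v|+\eta^{-1}W^2|v|$. By duality and (\ref{FS}), it suffices to show that
\begin{equation}\label{dual}
\int W\lambda_i|\nabla_iv|\,g\,dx_i\le C_s\int F\,M_sg\,dx_i,\qquad0\le g\in C_c,\quad s>1.
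\end{equation}
Since $W\ge1$, by continuity each $x$ is the centre of an admissible $i$-cube $I$ whose radius satisfies $\ell\av W_I=\eta\lambda_i(x)$. By Besicovitch's covering theorem, it is enough to prove (\ref{dual}) with both integrals taken over such a cube.

Let $\pi$ be the affine function with $\av\pi_I=\av v_I$ and $\nabla\pi=\av{\nabla_iv}_I$. By Poincar\'e's inequality, $\av{v-\pi}_{1,I}\le C\ell^2\av{\nabla_i^2v}_{1,I}$. Using (\ref{hol}) for $W^2$, we get
$$\ell|\nabla\pi|\le C\av\pi_{\beta,I}\le C\av W_I^{-2}\av{W^2v}_{1,I}+C\ell^2\av{\nabla_i^2v}_{1,I}.$$
Let $I_k(y)$ be the dyadic subcube of $I$ of generation $k$ which contains $y$. Telescoping the means of $\nabla_iv$ gives $|\nabla_iv(y)-\nabla\pi|\le C\ell\sum_{k\ge0}2^{-k}\av{\nabla_i^2v}_{1,I_k(y)}$. Since $\lambda_i\simeq\lambda_i(x)$ on $I$, the choice of $\ell$ yields
$$\av W_I\,\lambda_i(y)|\nabla_iv(y)|\le C\sum_{k\ge0}2^{-k}\av F_{I_k(y)}.$$
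If $I'$ has generation $k$ and $q\ge\max(s',2N_i)$, then
$$\av{Wg}_{I'}\le\av W_{q,I'}\av g_{s,I'}\le C_s2^{k/2}\av W_I\inf_{I'}M_sg.$$
Combining the last two inequalities and summing $2^{-k/2}$ over $k$, we obtain (\ref{dual}) on $I$. \qed

\subsection{Sufficiency}

{\sc Proof.} (Theorem \ref{main}, estimate (\ref{CZ})). By Lemma \ref{reg} we may assume that $\lambda$ is normalized, and then we may work in $\mathcal S$. We argue by induction on $n$. When $n=1$ the primed terms below are absent and no induction hypothesis is needed. We omit $p$ from the norms.

\smallskip

{\em Step 1.} For finite families $v_m\in\mathcal S(\R^N)$ and $0\ne\zeta_m\in\R^{N_n}$ we show that
\begin{equation}\label{frozen}
\sq{D^2_{\lambda,\zeta_m}v_m}\le CZ,\qquad Z=\sq{L_{\zeta_m}v_m}+\sq{\nabla'_\lambda v_m}+\sq{v_m}.
\end{equation}
For $n=1$ this is the ellipticity of $A$. For $n>1$ it suffices to prove it for each fixed $x_n$. Put
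$$S_0=\sq{\,|\zeta_m|^2\lambda_n^2v_m},\qquad S_1=\sq{\,|\zeta_m|\lambda_n\nabla'_\lambda v_m},\qquad S_2=\sq{D'^2_\lambda v_m}.$$
Propositions \ref{kato} and \ref{pot} give $S_0\le CZ$. The induction hypothesis, applied to $\sum\pm v_m$, and Khintchine's inequality give
$$S_2\le C\big(\sq{L_A'v_m}+\sq{v_m}\big)\le C(Z+S_0+S_1).$$
Lemma \ref{mixed} gives $S_1\le C\eta S_2+C\eta^{-1}(S_0+Z)$. Taking $\eta$ small and recalling (\ref{size}), we obtain (\ref{frozen}).

\smallskip

{\em Step 2.} Let $0<\eps<1/4$, to be chosen later. Take real functions $\psi_m\in C_c^\infty$, dyadic dilates of finitely many, such that $\sum\psi_m^2=1$ on $\R^N\setminus\{0\}$ and
$${\rm supp}\,\psi_m\subset\{|\xi-\xi^m|_\infty\le\eps\tau_m\},\qquad\tau_m=|\xi^m|_\infty.$$
Let $T_m$ be the corresponding multipliers. All finite sums $\sum\pm T_m$ satisfy the hypothesis of Theorem \ref{CCM}, with constants depending on $\eps$. By Khintchine's inequality and duality, $\|f\|$ and $\sq{T_mf}$ are equivalent, with constants depending on $\eps$.

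Let $u_m=T_mu$ and $E=\|\nabla_\lambda u\|+\|u\|$. In the same way, Lemma \ref{comm} gives
$$\sq{u_m}+\sq{\nabla_\lambda u_m}+\sq{D^2_\lambda u_m-T_mD^2_\lambda u}\le C_\eps E,\qquad\sq{L_Au_m}\le C_\eps(\|L_Au\|+E).$$
In view of (\ref{interp}), it is therefore enough to prove
\begin{equation}\label{goal}
\sq{D^2_\lambda u_m}\le C\sq{L_Au_m}+C_\eps E
\end{equation}
for every finite set of indices. We split the indices into $n$ classes, according to a group of variables in which $|\xi^m|_\infty$ is attained, and treat each class separately. After relabelling, we may assume that $\zeta_m:=\xi^m_n$ satisfies $|\zeta_m|_\infty=\tau_m$.

\smallskip

{\em Step 3.} We show that, with $C$ independent of $\eps$,
\begin{equation}\label{err}
\sq{(D^2_\lambda-D^2_{\lambda,\zeta_m})u_m}\le C\eps\sq{D^2_{\lambda,\zeta_m}u_m}+C_\eps E.
\end{equation}
Fix $m$ and write $v=u_m$, $\tau=\tau_m$, $\rho=1/(\eps\tau)$ and $\tilde\lambda_j=\lambda_j+\rho$. Then $\tilde\lambda_j(x)\le\tilde\lambda_j(y)(1+|x-y|/\rho)$.

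Let $b$ be a polynomial of degree at most two, and let $\|b\|_*$ be the maximum of $|b|$ on $\{|\xi-\xi^m|_\infty\le2/\rho\}$. On functions $w$ with spectrum in ${\rm supp}\,\psi_m$, the operator $b(-{\rm i}\nabla)$ is the convolution with a kernel bounded by $C\|b\|_*\rho^{-N}(1+|y|/\rho)^{-N-3}$. Hence, if $\Gamma$ is a product of at most two of the $\tilde\lambda_j$,
\begin{equation}\label{band}
\Gamma\,|b(-{\rm i}\nabla)w|\le C\|b\|_*M(\Gamma w).
\end{equation}

For the entries with two derivatives in $x_n$ we apply this to $w=v$, with $\|b\|_*\le C\eps\tau^2$. For those with one derivative in $x_n$ we apply it to $w=\nabla_iv$, $i<n$, with $\|b\|_*\le C\eps\tau$. The other entries of the difference vanish. Thus
$$|(D^2_\lambda-D^2_{\lambda,\zeta_m})v|\le C\eps M(\tau^2\tilde\lambda_n^2v)+C\eps\sum_{i<n}M(\tau\tilde\lambda_i\tilde\lambda_n\nabla_iv).$$
Now $\tau\tilde\lambda_i\tilde\lambda_n=\tau\lambda_i\lambda_n+\eps^{-1}\lambda_i+\eps^{-1}\tilde\lambda_n$. Since $\eps^{-1}\le\tau\tilde\lambda_n$, another use of (\ref{band}) gives
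$$\eps^{-1}\tilde\lambda_n|\nabla_iv|\le CM(\eps^{-1}\tau\tilde\lambda_nv)\le CM(\tau^2\tilde\lambda_n^2v).$$
Finally, $\tau^2\tilde\lambda_n^2\le2\tau^2\lambda_n^2+2\eps^{-2}$. So (\ref{err}) follows from (\ref{FS}) and (\ref{size}).

\smallskip

{\em Step 4.} By (\ref{frozen}) and (\ref{err}),
$$\sq{D^2_{\lambda,\zeta_m}u_m}\le C\sq{L_Au_m}+C\eps\sq{D^2_{\lambda,\zeta_m}u_m}+C_\eps E.$$
We fix $\eps$ with $C\eps\le1/2$ and absorb the second term on the right, which is finite. Using (\ref{err}) once more, we obtain (\ref{goal}). \qed

\subsection{Necessity}

In this subsection (B) is not assumed, and $B_t$ denotes the Euclidean ball of radius $t$ centred at $0$.

\begin{lem}\label{hopf}
Given $p>d$ and $C_0$, there are $\eps_0,C_1>0$ with the following property. If $W\ge0$ is continuous on $\overline{B_3}\subset\R^d$, $\av W_{B_1}\le\eps_0$ and
\begin{equation}\label{sep}
\|W^2v\|_p\le C_0\big(\|\Delta v-W^2v\|_p+\|v\|_p\big),\qquad v\in C_c^\infty(B_3),
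\end{equation}
then $\av W_{2p,B_1}\le C_1$.
\end{lem}
{\sc Proof.} Let $v\in W^{2,p}(B_3)$ solve $-\Delta v+W^2v=1$ with zero boundary values. Then $0\le v\le9/(2d)$. By the Calder\'on--Zygmund inequality, the right hand side of (\ref{sep}) also controls the second derivatives of test functions. Cut-off functions and interpolation, as in \cite[Theorem 9.11]{GT}, then give
$$\|v\|_{W^{2,p}(B_2)}+\|W^2v\|_{L^p(B_2)}\le C(C_0,p,d).$$
So it suffices to bound $v$ from below on $B_1$.

If no such bound holds, there are weights $W_k$ satisfying (\ref{sep}) with $\av{W_k}_{B_1}\to0$ and $\inf_{B_1}v_k\to0$. Since $p>d$, a subsequence of $(v_k)$ converges in $C^1(\overline{B_2})$ to some $v\ge0$, which vanishes at a point $z\in\overline{B_1}$. On $B_1$ the functions $W_k^2v_k$ tend to $0$ in measure and are bounded in $L^p$, so they tend to $0$ in $L^1$. Hence $-\Delta v=1$ in $B_1$, and $v\ge(1-|x|^2)/(2d)$ there. This forces $|z|=1$ and $\nabla v(z)\ne0$, which is impossible because $v\ge0$ in $B_2$. \qed

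\begin{prop}\label{nec}
Suppose that (\ref{pair}) holds for some $p>N_i$. Then there are $r_p,C>0$ such that $\av{\lambda_j}_{2p,B}\le C\av{\lambda_j}_B$ for every ball $B$ in the variable $x_i$ with centre $x$ and radius at most $r_p\lambda_i(x)$.
\end{prop}
{\sc Proof.} By concentrating the test functions, we see that (\ref{pair}) holds for every fixed value of the variables other than $x_i,x_j$. We fix these and write $(x,y)$ for $(x_i,x_j)$.

Let $B$ have centre $(x_0,y_0)$ and radius $\ell=r\lambda_i(x_0,y_0)>0$. For $\tau\ge1/\ell$ put $W(z)=r\tau\lambda_j(x_0+\ell z,y_0)$. Fix a unit vector $e$ and $0\ne\chi\in C_c^\infty(B_1)$. For $R\ge3$ and $v\in C_c^\infty(B_3)$ we test (\ref{pair}) with
$$u(x,y)=v(z)\,\exp({\rm i}\tau e\cdot y)\,\chi\big(\tau(y-y_0)/R\big),\qquad z=(x-x_0)/\ell.$$
Assume $r\le1/(KR^2)$. On the support of $u$ the Lipschitz condition gives
$$|r\lambda_i/\ell-1|\le1/R,\qquad|r\tau\lambda_j-W(z)|\le1/R.$$
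Each $y$-derivative falling on $\chi$ produces a factor $\tau/R$. Multiplying (\ref{pair}) by $r^2$ and integrating out $y$, we obtain
$$\|W^2v\|_p\le C\big(\|\Delta v-W^2v\|_p+\|v\|_p\big)+\frac CR\big(\|\Delta v\|_p+\|W^2v\|_p\big).$$
Fixing $R$ large gives (\ref{sep}), with $C_0$ independent of $B$ and $\tau$.

Let $\eps_0,C_1$ be given by Lemma \ref{hopf}, assume also $r\le\eps_0/(2K)$, and set $\bar\lambda=\av{\lambda_j}_B$. If $\bar\lambda=0$ or $\bar\lambda\ge2K\ell$, then $\lambda_j\le2\bar\lambda$ on $B$ and we are done. Otherwise $\tau=\eps_0/(r\bar\lambda)\ge1/\ell$, and for this $\tau$ we have $\av W_{B_1}=\eps_0$. The lemma gives $\av{\lambda_j}_{2p,B}\le C_1\bar\lambda/\eps_0$. \qed

{\sc Proof.} (Theorem \ref{main}, (c) implies (a)). It remains to pass from balls to cubes and to remove the dependence of $r_p$ on $p$. For the balls in Proposition \ref{nec}, H\"older's inequality gives $\int_B\lambda_j\le2\int_{(1-c_p)B}\lambda_j$ for some $c_p>0$. By iteration $\lambda_j$ is doubling on these balls. Therefore, after reducing $r_p$, its means over two intersecting balls of the same radius are comparable.

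Let $r_0=1/(2K)$, and let $I$ be an $i$-cube of radius $\ell\le r_0\lambda_i(x)$. Then $\lambda_i\ge\lambda_i(x)/2$ on $I$. So $I$ is covered by a connected family of at most $C_p$ such balls, all of radius $c_p\ell$, one of which is contained in $I$. This gives (\ref{B}) for $q=2p$, and $p$ is arbitrarily large. \qed

\section{The domain of $L$ and examples}

From now on $\lambda$ is not assumed to be normalized. Let $W^{1,p}_\lambda$ be the space of $u\in L^p$ such that the distributions $\sigma_k\partial_ku=\partial_k(\sigma_ku)-u\partial_k\sigma_k$ belong to $L^p$. By Friedrichs' lemma, $C_c^\infty$ is dense in it. The splitting (\ref{split}) and the identity
$$f_{hk}\sigma_k\partial_h\partial_ku=\partial_h(f_{hk}\sigma_k\partial_ku)-\partial_h(f_{hk}\sigma_k)\partial_ku$$
show that $D^2_\lambda$ extends continuously from $W^{1,p}_\lambda$ into the distributions. We set
$$W^{2,p}_\lambda=\{u\in W^{1,p}_\lambda:D^2_\lambda u\in L^p\}.$$

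\begin{teo}\label{dom}
Assume {\rm (B)} and let $1<p<\infty$. Then
$$W^{2,p}_\lambda=\{u\in W^{1,p}_\lambda:L_Au\in L^p\}.$$
With this domain $L_A$ generates an analytic semigroup in $L^p$, and $C_c^\infty$ is a core.
\end{teo}
{\sc Proof.} Let $u\in W^{1,p}_\lambda$ with $L_Au\in L^p$. The weights grow at most linearly, so the cut-off functions $\chi_R=\chi(\cdot/R)$ have $\nabla_\lambda\chi_R$ and $D^2_\lambda\chi_R$ bounded uniformly for $R\ge1$. Thus $\chi_Ru\to u$ and $L_A(\chi_Ru)\to L_Au$ in $L^p$.

Next, let $T_\eps$ be a standard mollifier. By Lemma \ref{comm}, the operators $[L_A,T_\eps]$ are uniformly bounded from $W^{1,p}_\lambda$ to $L^p$. They tend to $0$ on $C_c^\infty$, hence strongly. It follows that there are $u_k\in C_c^\infty$ with $u_k\to u$ and $L_Au_k\to L_Au$ in $L^p$. By (\ref{CZ}) they converge in $W^{2,p}_\lambda$. This proves the equality of the two spaces and the density of $C_c^\infty$.

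For generation, rescale $\lambda$ as in Lemma \ref{reg}, and let $L^\eps,\cL^\eps$ be the operators associated to $A$ and $\lambda^\eps$. The semigroup generated by $\cL^\eps$ is contractive in $L^1$ and $L^\infty$. By (\ref{div}) it is contractive in $L^2$ on a sector independent of $\eps$. Stein interpolation (see \cite[Chapter 3]{Ou}) gives $|\mu|\|u\|_p\le C\|\mu u-\cL^\eps u\|_p$ for ${\rm Re}\,\mu>0$. Together with (\ref{div}), (\ref{CZ}) and (\ref{interp}), this yields a structural $\mu_0$ such that
\begin{equation}\label{res}
|\mu|\|u\|_p+\|\nabla_{\lambda^\eps}u\|_p+\|D^2_{\lambda^\eps}u\|_p\le C\|\mu u-L^\eps u\|_p,\qquad{\rm Re}\,\mu\ge\mu_0,\ u\in W^{2,p}.
\end{equation}
Letting $\eps\to0$, we get the same estimate for $L_A$ on $C_c^\infty$, and then on $W^{2,p}_\lambda$.

It remains to prove that $\mu-L_A$ is onto. Let $f\in L^p$. By the uniformly elliptic theory and (\ref{res}), there is $u_\eps\in W^{2,p}$ with $\mu u_\eps-L^\eps u_\eps=f$. On each compact set $\lambda^\eps=\lambda+\eps$ for small $\eps$. By (\ref{res}), a subsequence of $(u_\eps)$ converges weakly in $L^p$ to some $u\in W^{2,p}_\lambda$, and $L_Au_\eps\to L_Au$ in distributions. Moreover $\eps\nabla u_\eps$ is bounded in $L^p$ and tends to $0$ in distributions, hence weakly in $L^p$. Locally, $(L^\eps-L_A)u_\eps$ is a linear combination of the terms
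$$\eps^2\partial_h\partial_ku_\eps,\qquad\eps\sigma_k\partial_h\partial_ku_\eps=\eps\partial_h(\sigma_k\partial_ku_\eps)-(\partial_h\sigma_k)\,\eps\partial_ku_\eps.$$
These tend to $0$ in distributions, so $\mu u-L_Au=f$. \qed

\begin{os}\rm
If the $\lambda_j$ are bounded, (\ref{CZ}) and Theorem \ref{dom} hold also for a uniformly continuous matrix $A(x)$ with eigenvalues in $[\nu,\nu^{-1}]$. Indeed $|L_Au-L_{A(x_0)}u|\le|A-A(x_0)||D^2_\lambda u|$, and a partition of unity produces only terms bounded by $C(|\nabla_\lambda u|+|u|)$. Hence (\ref{res}) persists for $L_A$ with a larger $\mu_0$, and the method of continuity applies.
\end{os}

For triangular systems no continuity is needed, and the lower order term disappears.

\begin{cor}\label{tri}
Let $\lambda_1=1$, and let $\lambda_j=\lambda_j(x_1,\dots,x_{j-1})\ge0$ be locally bounded Borel functions which satisfy (\ref{B}) for all $q<\infty$ on $i$-cubes of every radius. Then, for $1<p<\infty$,
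$$\|D^2_\lambda u\|_p\le C\|L_Au\|_p,\qquad u\in C_c^\infty.$$
\end{cor}
{\sc Proof.} The hypotheses are preserved by truncation, by (\ref{trunc}), and by mollification, by Minkowski's inequality. So we may assume that the $\lambda_j$ are Lipschitz, provided that the constant we obtain does not depend on $K$.

Set $y_j=\theta^jx_j$ and $\hat\lambda_j(y)=\theta^j\lambda_j(x)$, with $0<\theta<1$. This change leaves $D^2_\lambda u$ and the constants $C_q$ unchanged. Since $\lambda_j$ depends only on earlier variables, the new Lipschitz constant is at most $\theta K$. Hence the constant in (\ref{CZ}) is independent of $K$. Now apply (\ref{CZ}) to $t\lambda$, divide by $t^2$ and let $t\to\infty$. \qed

The weights of Franchi and Lanconelli \cite{FL} are triangular and even in each variable, and they satisfy $0\le x_i\partial_i\lambda_j\le C\lambda_j$. So their supremum on any coordinate segment is controlled by their mean, and the corollary applies. It also applies to $\Delta_x+|x|^\alpha\Delta_y$ for every $\alpha>0$.

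\medskip

We conclude with three examples.

\smallskip

{\em Polynomial degeneracies.} Let $P_1,\dots,P_N$ be arbitrary polynomials and let $\alpha_j\ge1$ be real. Then $\sum_j|P_j(x)|^{2\alpha_j}\partial_j^2$ satisfies (\ref{CZ}) for functions supported in any fixed cube. Indeed $\sup_I|P|^\alpha\le C\av{|P|^\alpha}_I$ on every segment, with $C$ depending only on $\alpha$ and the degree. So we can extend the weights $|P_j|^{\alpha_j}$ from the cube by repeated even reflections and obtain a bounded Lipschitz system satisfying (B). The same extension applies to the weights of \cite{SW}.

\smallskip

{\em Two groups of variables.} If $\sqrt\phi$ is Lipschitz, then $\Delta_x+\phi(x,y)\Delta_y$ satisfies (\ref{intro}) for all $p$ if and only if $\phi(\cdot,y)$ satisfies reverse H\"older inequalities of every finite order on small cubes, uniformly in $y$. For $x\in\R$, the weights $\phi=\max(x,0)^2$ and $\phi=e^{-1/|x|}$ are not doubling. By Proposition \ref{nec} the estimate then fails for every $1<p<\infty$.

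\smallskip

{\em The Lipschitz condition.} It cannot be replaced by H\"older continuity in Theorem \ref{main}. Let $n=1$, $N=3$ and $\lambda=|x|^\gamma$ with $0<\gamma<1$, and let $p'=3/(2\gamma)$, one of the exceptional exponents of \cite{MSS}. Take $u_t=|x|^{-1}\chi(t^{-1}\log|x|)$ with $0\ne\chi\in C_c^\infty(-2,-1)$. As $t\to\infty$ we have $\|D^2_\lambda u_t\|_p\simeq t^{1/p}$, while $\|Lu_t\|_p+\|u_t\|_p\to0$.

\end{document}
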